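\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textup{\textsc{Opt}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\allowdisplaybreaks

\title{Minimizing Weighted Completion Time on Stochastic Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted jobs must be packed into a given number of bags before the machines are known. A vector of machine speeds is then drawn from a given distribution, and each bag is sent to one machine. We give an efficient polynomial-time approximation scheme (EPTAS) for minimizing the expected total weighted completion time. The speeds may be arbitrarily correlated and may be zero, so a stochastic number of identical machines is a special case. This settles a question of Buchem, Eberle, Kasuya Rosado, Schewior, and Wiese [APPROX 2024], in the more general machine model that they also proposed. The scheme exists even though scheduling \emph{given} bags is APX-hard on two identical machines. A randomized version handles implicitly given distributions, such as independent machine failures.
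\end{abstract}

\section{Introduction}

Stein and Zhong~\cite{SZ} proposed a two-stage model for scheduling on machines that are not yet known. The jobs are first packed into $M$ bags. Once the machines are revealed, every bag has to go to one machine in its entirety. This describes, for instance, work that is packaged before it is submitted to a shared computing system. Originally, only the number of identical machines was uncertain. Eberle et al.~\cite{EHM} extended the model to unknown speeds.

Buchem et al.~\cite{BEK} introduced the stochastic version, where the number of machines has a known distribution and the benchmark is the best choice of bags. They gave polynomial-time approximation schemes (PTASs) for the expected maximum and the expected minimum machine load. Epstein and Levin~\cite{EL25} improved these to EPTASs, i.e., to running time $f(\eps)$ times a fixed polynomial, and added $\ell_p$ norms of the loads. All these objectives depend only on machine loads.

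Buchem et al.\ left two directions open: uncertain speeds, and the expected total weighted completion time. They singled out this objective because it has long resisted good approximations when the processing times are random. So far, guarantees in the bag model were known for unit weights. There, the recent robust algorithms of Buchem, Megow, and Weber~\cite{BMW} yield ratios of $13/12$ for identical machines and $25/16$ for general speeds. We know of no earlier approximation scheme even for unit weights, and of no earlier guarantee for arbitrary weights.

We obtain an EPTAS for arbitrary weights and arbitrary distributions of speeds.

\subsection{Our Contribution and Techniques}

\begin{theorem}\label{thm:main}
There is a deterministic EPTAS for minimizing the expected total weighted completion time when the distribution of the speed vector is given as a list of scenarios. It computes the bags and a schedule for every scenario.
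\end{theorem}

A fully polynomial scheme is impossible unless $\mathrm P=\mathrm{NP}$, because the case of one scenario with identical machines is strongly NP-hard~\cite{GJ}.

The schemes of~\cite{BEK} guess approximate bag sizes and evaluate each guess by approximating the second stage. For our objective, a bag is not described by its size, and the evaluation is itself intractable.

\begin{proposition}\label{prop:hard}
For given bags, minimizing the total weighted completion time is APX-hard, even on two identical machines.
\end{proposition}

The reason is that jobs with very different ratios of weight to size hardly interact. The instance therefore splits into up to $n$ \emph{bands} of jobs with similar ratios. In deterministic scheduling, one solves each band on its own~\cite{SW}. Here the bands share the bags, and a single assignment of bags to machines must suit all bands at once. We overcome this in three steps.

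First, we give every job a \emph{price}. By Hardy's inequality, the prices sum to at most four times the optimum. Conversely, any set of jobs can be put into a few reserve bags at a cost proportional to its price. We can thus discard cheap jobs without knowing anything about an optimal solution.

Second, let $F(k)$ be the expected reciprocal of the total speed of the $k$ fastest machines. We sort each band by size and cut it into \emph{windows} of positions on which $F$ varies by a constant factor. A window may still contain unboundedly many scales of sizes and speeds. Our main technical lemma shows that it can nevertheless be rounded to one of constantly many \emph{templates}, up to scaling. Bands with the same template can use the bags in the same way.

Third, we solve the windows separately. All but one contain so few jobs that each template can have its own bags. In the last window the templates do compete for bags, but there are only constantly many kinds of bags to enumerate. A local search keeps the interaction between windows negligible.

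The bags produced in this way can be scheduled in any scenario, including ones that the algorithm has never seen. This leads to our second result.

\begin{theorem}\label{thm:sample}
Suppose that either
\begin{enumerate}
\item[(i)] the machine speeds are drawn independently from explicitly given finite distributions, conditioned on not all being zero, or
\item[(ii)] the speed vector is given by a sampling oracle, and the largest speed always lies in $[1,\rho]$.
\end{enumerate}
Then a randomized algorithm computes bags and a rule for scheduling them that, with probability at least $1-\eps$, form a $(1+\eps)$-approximation. The algorithm and the rule run in expected time $f(\eps)$ times a polynomial in the input length and, in case (ii), in $\rho$.
\end{theorem}

\subsection{Further Related Work}

For known machines, Skutella and Woeginger~\cite{SW} gave an approximation scheme for the total weighted completion time on identical machines. Chekuri and Khanna~\cite{CK} gave a PTAS for related machines, and Epstein and Levin~\cite{EL14} gave an EPTAS. The last two results also allow release dates, which we do not consider. Our bands are those of~\cite{SW}, in the form used in~\cite{EL14}. We also use the shifting technique~\cite{HM}, a variant of linear grouping~\cite{FL}, and sample average approximation~\cite{CCP}. Proposition~\ref{prop:hard} adapts a reduction of Bosman et al.~\cite{Bos} for scheduling under scenarios.

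The robust version of the bag model compares, in the worst case, with a schedule that knows the machines and needs no bags. For the makespan, see~\cite{SZ,EHM,MS}. For the total completion time, this benchmark rules out factors below $13/12$ for identical machines and below $1.2669$ for general speeds~\cite{BMW}.

\section{Preliminaries}

We are given jobs $J=[n]$ with \emph{sizes} $p_j>0$ and weights $w_j>0$, a number $M$ of bags, and a distribution over \emph{scenarios}. We may assume $M\le n$. Only the $M$ fastest machines are of use, so a scenario is a vector of speeds $s_1\ge\dots\ge s_M\ge0$ with $s_1>0$. Machines of speed zero are ignored throughout. A \emph{solution} is a partition of $J$ into at most $M$ bags together with a \emph{schedule}, i.e., an assignment of bags to machines, for every scenario.

As in~\cite{BMW}, a machine may order its jobs freely. By Smith's rule~\cite{Smith}, it processes them by non-increasing \emph{ratio} $r_j=w_j/p_j$. A set $X$ on machine $i$ then has total weighted completion time $Q(X)/(2s_i)$, where
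\begin{equation}\label{eq:Q}
Q(X)=\sum_{j,j'\in X}p_jp_{j'}\min\{r_j,r_{j'}\}+\sum_{j\in X}p_j^2r_j .
\end{equation}
We call $p(X)=\sum_{j\in X}p_j$ the \emph{volume} of $X$. For a fixed solution that puts the set $X_i$ on machine $i$, let $\cost(X)=\E\sum_iQ(X\cap X_i)/s_i$. The goal is to minimize $\cost(J)$.

The minimum of $r$ and $r'$ is the inner product of the indicator functions of $[0,r]$ and $[0,r']$. Hence $Q(X)=\|\sum_{j\in X}v_j\|^2$ for vectors $v_j$ with non-negative inner products. For disjoint $X$ and $Y$, this gives
\begin{equation}\label{eq:norm}
\cost(X)+\cost(Y)\le\cost(X\cup Y)\le\big(\sqrt{\cost(X)}+\sqrt{\cost(Y)}\big)^2 .
\end{equation}

For integers $k\ge1$, let
\[
S(k)=\sum_{i\le\min\{k,M\}}s_i\qquad\text{and}\qquad F(k)=\E\big[1/S(k)\big].
\]
Then $F(k)$ is non-increasing and $kF(k)$ is non-decreasing. To \emph{spread} an object at level $k$ means to send it to machine $i\le k$ with probability $s_i/S(k)$, independently of all other choices. The expected inverse speed of its machine is at most $k/S(k)$. If two objects are spread at levels $k\le k'$, then $\sum_i\Pr[\text{both are on }i]/s_i=1/S(k')$.

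Fix $\eps\le1/10$ with $1/\eps\in\mathbb N$. A \emph{constant} is bounded by a computable function of $\eps$, whereas $O(\cdot)$ hides absolute constants only. \emph{Efficient} means in time $f(\eps)$ times a fixed polynomial.

\section{Structuring the instance}\label{sec:structure}

This section reduces the problem to constantly many templates per window. The proofs are in Appendix~\ref{app:structure}.

\subsection{Bands}

Let $\beta=(1+\eps)^2$. In a \emph{banded instance}, the jobs are partitioned into bands $J_g$, all ratios lie in $\{1,\beta,\dots,\beta^{d-1}\}$, and the cost of a solution is defined as $\sum_g\cost(J_g)$.

\begin{lemma}\label{lem:bands}
For some constant $d$, we can efficiently compute $d$ banded instances on $J$ with the following properties. The original cost of any solution is at most $1+O(\eps)$ times its cost in each of them. One of them has an optimum of at most $1+O(\eps)$ times the original optimum.
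\end{lemma}

From now on we consider one banded instance and denote its optimum by $\opt$. Let $R=\beta^d$. For disjoint subsets $X,Y$ of a band,
\begin{equation}\label{eq:R}
p(X)^2\le Q(X)\le2R\,p(X)^2,\qquad Q(X\cup Y)\le Q(X)+Q(Y)+2R\,p(X)p(Y).
\end{equation}
We set $\alpha=\eps^2/R$, $\delta=\alpha^2$, and $h=\lfloor\alpha M\rfloor$. Instances with few bags yield to enumeration.

\begin{lemma}\label{lem:small}
If $M<1/\alpha$, we can efficiently compute a solution of cost $(1+O(\eps))\opt$.
\end{lemma}

We therefore assume $M\ge1/\alpha$, so that $h\ge\alpha M/2$.

\subsection{Prices}

Sort each band by non-increasing size, and call the position of a job in its band its \emph{rank}. Let $V_g(k)$ be the volume of the jobs of rank at most $k$ in $J_g$. The \emph{price} of the job $j\in J_g$ of rank $k$ is
\[
\phi_j=\big(V_g(k)^2-V_g(k-1)^2\big)F(k).
\]
Let $\phi(X)=\sum_{j\in X}\phi_j$ and $\Phi=\phi(J)$. We will use that
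\begin{equation}\label{eq:price}
p_j\le V_g(k)/k\qquad\text{and}\qquad p_jV_g(k)F(k)\le\phi_j\le2p_jV_g(k)F(k).
\end{equation}
Also, if $F(k_{t+1})\le F(k_t)/2$ for all $t$, then expanding each $V_g(k_t)^2$ as a telescoping sum gives
\begin{equation}\label{eq:geom}
\sum_tV_g(k_t)^2F(k_t)\le2\phi(J_g).
\end{equation}

\begin{lemma}\label{lem:hardy}
$\Phi\le4\opt$.
\end{lemma}

\begin{lemma}\label{lem:discard}
Any $D\subseteq J$ can efficiently be packed into $2h$ bags and scheduled at cost $O(R/\alpha)\phi(D)$.
\end{lemma}

We call these bags the \emph{reserve}, and we say that their jobs are \emph{discarded}. Discarding jobs of total price $O(\delta)\Phi$ costs only $O(\eps^2)\opt$. The bags needed for this purpose can be spared.

\begin{lemma}\label{lem:spare}
There is a solution with $M-4h$ bags and cost $(1+O(\eps))\opt$.
\end{lemma}

We fix such a \emph{reference solution} for the analysis.

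\subsection{Windows}

Let $K=\lceil R^4/\eps^2\rceil$ and $T=\lceil1/\delta\rceil$. We choose constants $W_0=2,W_1,\dots,W_T$, where $W_{t+1}\ge KW_t$ is sufficiently large in terms of $\eps$ and $W_t$. The precise requirements appear in Appendices~\ref{app:within} and~\ref{app:between}.

Let $y(k)=F(k)/F(M)$, and note that $y(k)\le\max\{1,M/k\}$. For $0\le t<T$, \emph{zone} $t$ consists of the ranks $k$ for which $M/k$ or $y(k)$ lies in $(W_t,W_{t+1}]$. Every rank is in at most two zones. Hence the jobs of some zone $t$ have total price at most $2\delta\Phi$. We discard them and write $W=W_t$ and $W'=W_{t+1}$. Every remaining rank has $y(k)\le W$ or $y(k)>W'$.

\begin{itemize}
\item The remaining ranks with $y(k)\le W$ form the \emph{last window}. For this window, let $a$ be the least $k$ with $y(k)\le W$, let $b=n$, and let $\Gamma=W$. Its jobs of rank at least $M/W$ are \emph{fine}. Its other jobs have rank below $M/W'$.
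\item The ranks with $y(k)>W'$ are all below $M/W'$. We classify them by $\lfloor\log_Ky(k)\rfloor\bmod T$ and discard the class of least price, which is at most $\delta\Phi$. The discarded values of $\lfloor\log_Ky(k)\rfloor$ separate the rest into intervals $[a,b]$ of ranks, the \emph{upper windows}. For these, let $\Gamma=K^T$.
\end{itemize}

Jobs that are not fine are \emph{coarse}. The windows are the same for all bands, and we order them by rank. If $b^-$ is the last rank of the window preceding a given one, then
\begin{equation}\label{eq:gap}
F(a)\le\Gamma F(b)\qquad\text{and}\qquad F(b^-)\ge KF(a).
\end{equation}

For a window $I$ with parameters $a,b$, let $J_{g,I}$ be the set of its jobs in band $g$. Let $c_{g,I}$ be the cost of $J_{g,I}$ in the reference solution, and put $\lambda_{g,I}=V_g(b)$ and $\Lambda_{g,I}=V_g(b)^2F(b)$. By \eqref{eq:norm}, \eqref{eq:geom}, and \eqref{eq:gap},
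\begin{equation}\label{eq:sums}
\sum_{g,I}c_{g,I}\le(1+O(\eps))\opt,\qquad\sum_{g,I}\Lambda_{g,I}\le2\Phi,\qquad\sum_{g,I}V_g(a_I)^2F(a_I)\le2\Phi .
\end{equation}

\subsection{Templates}

A \emph{container} has a size and a ratio and is labeled fine or coarse. These data are its \emph{kind}. It can hold jobs of its ratio whose volume is at most its size. We treat containers as jobs. By~\eqref{eq:Q}, replacing containers by their contents never increases the cost. A \emph{template} is a multiset of containers, and \emph{scaling} it multiplies all sizes by the same factor.

\begin{lemma}\label{lem:template}
Let $I$ be a window. For every band $g$, we can efficiently choose a template $\tau(g)$, discard jobs of $J_{g,I}$ of price $O(\delta)\Lambda_{g,I}$, and pack the other jobs of $J_{g,I}$ into $\tau(g)$ scaled by $\lambda_{g,I}$. For some $N$ that depends only on $\eps$ and $\Gamma$, the following holds.
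\begin{enumerate}
\item[(a)] At most $N$ different templates are chosen, and they use at most $N$ kinds of containers.
\item[(b)] The template $\tau(g)$ has at most $NM$ fine containers, and none if $I$ is an upper window. It has no more coarse containers than $J_{g,I}$ has coarse jobs.
\item[(c)] After scaling, all containers have size at most $(2V_g(a)+\lambda_{g,I}/\Gamma)/a$.
\item[(d)] The scaled containers can be placed at a cost $\bar c_{g,I}\le(1+O(\eps))c_{g,I}+O(\eps)\Lambda_{g,I}$ as follows. Each fine container goes into a bag of the reference solution, which keeps its schedules. Each coarse container gets a bag of its own with suitable schedules.
\end{enumerate}
\end{lemma}

The difficulty is that the coarse jobs may span many scales. We glue them into containers of constantly many sizes, and we justify this in two ways. If a range of sizes has little volume, its containers can take the places of much larger jobs. Only few ranges have much volume. Within such a range, $F$ is nearly constant or the sizes are close to each other. In both cases, the machines that are too slow for the containers carry little of this volume.

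\section{Minimizing the total weighted completion time}\label{sec:scheme}

We now describe and analyze the scheme. The proofs of the lemmas are in Appendix~\ref{app:scheme}.

\subsection{Algorithm}

Two bags are of the same \emph{kind} if they hold the same number of containers of each kind from each band. With few kinds of bags, the second stage becomes tractable. We also need to control the \emph{loads} $L_i$, i.e., the volumes assigned to the machines.

\begin{lemma}\label{lem:second}
Consider at most $M$ bags of constantly many kinds. Suppose that each has volume at most $x$ and that their containers come from at most $N$ bands. Let $k\ge1$, and let $z_s$ be the least cost of scheduling these bags in a scenario $s$. We can efficiently compute a schedule for $s$ of cost $(1+O(\eps))z_s$ with
\[
\max_i\frac{L_i}{s_i}\le O(RN)\left(\sqrt{\frac{Nz_s}{S(k)}}+\frac{kx}{S(k)}\right).
\]
\end{lemma}

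The algorithm computes the windows, applies Lemma~\ref{lem:template} to each of them, and puts all discarded jobs into the reserve. It then treats the windows as follows.

\paragraph{Upper windows.}
For every upper window and every template chosen in it, open one bag per container. All bands with this template put the contents of that container into that bag. In each scenario, schedule these bags by applying Lemma~\ref{lem:second} to the template alone, with $k=a$.

\paragraph{Last window.}
Write $\lambda_g$ for $\lambda_{g,I}$. For each chosen template $\tau$, let $\lambda_\tau$ be the least power of $1+\eps$ with $\lambda_\tau^2\ge\sum_{g:\tau(g)=\tau}\lambda_g^2$. The \emph{merged instance} has one band for each $\tau$, namely $\tau$ scaled by $\lambda_\tau$.

Consider the constantly many kinds of bags that hold at most $H=\lceil6N^2/\alpha\rceil$ containers of the merged instance. Enumerate a multiplicity for each kind from the set $\{0\}\cup\{\lfloor(1+\alpha/6)^t\rfloor:t\ge0\}$. Keep the guesses that have at most $M-3h$ bags and provide all containers of the merged instance. Schedule each such guess in all scenarios by Lemma~\ref{lem:second} with $k=a$, and select the guess of least expected cost.

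Finally, replace each container of $\tau$ by the contents of the corresponding containers of all bands with $\tau(g)=\tau$. Surplus containers stay empty.

\subsection{Analysis}

Let $J'_{g,I}$ be the set of jobs of $J_{g,I}$ that are not discarded. We first bound the costs of these sets in the computed solution, one set at a time.

\begin{lemma}\label{lem:within}
The algorithm is efficient, uses at most $M$ bags, and achieves $\sum_{g,I}\cost(J'_{g,I})\le(1+O(\eps))\opt$.
\end{lemma}

Different windows of a band share machines and delay each other. The load bound of Lemma~\ref{lem:second} and the gaps in~\eqref{eq:gap} make this effect small.

\begin{lemma}\label{lem:between}
$\sum_g\cost\big(\bigcup_IJ'_{g,I}\big)\le\sum_{g,I}\cost(J'_{g,I})+O(\eps)\opt$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:main}.}
By Lemmas~\ref{lem:within} and~\ref{lem:between}, the jobs that are not discarded cost $(1+O(\eps))\opt$. By Lemma~\ref{lem:template} and~\eqref{eq:sums}, the discarded jobs have price $O(\delta)\Phi$. By Lemmas~\ref{lem:hardy} and~\ref{lem:discard}, they cost $O(\eps^2)\opt$. So the total is $(1+O(\eps))\opt$ by~\eqref{eq:norm}. We run this algorithm, or that of Lemma~\ref{lem:small}, on all instances from Lemma~\ref{lem:bands} and return the best solution. Rescaling $\eps$ completes the proof.\qed

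\section{Implicitly given distributions}

\paragraph{Proof of Theorem~\ref{thm:sample}.}
Dividing all speeds of a scenario by $s_1$ multiplies its cost by $s_1$. We may therefore normalize every scenario to $s_1=1$ if we reweight its probability in proportion to the original $1/s_1$.

We can sample from the reweighted distribution. In case (ii), accept each sample with probability $1/s_1$. In case (i), first draw the lowest-indexed fastest machine and its speed; the reweighted probabilities of these polynomially many events are easy to compute. Given this event, the other speeds are independent.

After normalization, every schedule costs at least $(\sum_i\sqrt{Q(X_i)})^2/S(M)\ge Q(J)/M$. Putting all bags on machine~$1$ costs $Q(J)$.

The schedule that our algorithm computes for a scenario depends only on that scenario and on the following data: the banded instance, the windows, the templates, the selected guess, and the assignment of jobs to containers and reserve bags. If $M<1/\alpha$, we simply use the bags and an optimal schedule. These data define a \emph{rule} that applies to every speed vector. We let the rule use only machine~$1$ whenever that is cheaper, so its cost always lies in $[0,Q(J)]$.

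The data consist of $f(\eps)$ times polynomially many bits, regardless of the distribution. Apply Hoeffding's inequality and a union bound to all rules and to one optimal solution. With $f(\eps)$ times polynomially many samples, with probability at least $1-\eps$, all their average costs are within $\eps Q(J)/M$ of their expectations. This error is at most $\eps$ times the optimum. Hence running Theorem~\ref{thm:main} on the empirical distribution yields a $(1+O(\eps))$-approximation.\qed

\section{Conclusion}

With bags and random speeds, the total weighted completion time admits an EPTAS, just as it does for known machines. We made no attempt to optimize the dependence on $\eps$, which is a tower of exponentials because of the sequence $(W_t)$. It would be interesting to obtain a moderate dependence, and to decide whether an approximation scheme exists when jobs have release dates.

\appendix
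\section{Proofs for Section~\ref{sec:structure}}\label{app:structure}

\subsection{Proof of Lemma~\ref{lem:bands}}

Raise the weights so that all ratios are powers of $\beta$. This loses a factor of at most $\beta$. Let $G$ be the least integer with $\beta^G\ge\eps^{-2}$, and let $d=\lceil G\beta^G/\eps\rceil$. For an offset $o\in\{0,\dots,d-1\}$ and all $g\in\mathbb Z$, raise every exponent in $[o+gd-G,\,o+gd)$ to $o+gd$.

For a uniformly random offset, each job is affected with probability $G/d$. A term of~\eqref{eq:Q} grows only if one of its at most two jobs is affected, and then by a factor of at most $\beta^G$. So for some offset, the optimum grows by a factor of at most $1+2\eps$.

Let $J_g$ consist of the jobs with exponent in $[o+gd,\,o+(g+1)d)$. For $g<g'$, the largest ratio $r$ in $J_g$ and the smallest ratio $r'$ in $J_{g'}$ satisfy $r/r'\le\eps^{2(g'-g)}$. Let $X\subseteq J_g$ and $Y\subseteq J_{g'}$, and let $w(X)$ be the weight of $X$. Since $\min\{r_j,r_{j'}\}\ge r_jr_{j'}/r$ within $J_g$, we have $Q(X)\ge w(X)^2/r$. Also $Q(Y)\ge r'p(Y)^2$. The terms of~\eqref{eq:Q} between $X$ and $Y$ therefore sum to
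\[
2w(X)p(Y)\le2\eps^{g'-g}\sqrt{Q(X)Q(Y)}\le\eps^{g'-g}\big(Q(X)+Q(Y)\big).
\]
Thus $\sum_g\cost(J_g)\le\cost(J)\le(1+O(\eps))\sum_g\cost(J_g)$ in every solution. Finally, divide the ratios in $J_g$ by $\beta^{o+gd}$ and multiply the sizes by $(1+\eps)^{o+gd}$. This leaves $Q$ unchanged within the band.\qed

\subsection{Proof of Lemma~\ref{lem:small}}

In each scenario, set all speeds below $\eps s_1/M$ to zero and move the bags of these machines to machine~$1$. Summing over machine~$1$ and these machines, we have in each band
\[
Q\Big(\bigcup_iX_i\Big)\le\Big(\sum_i\sqrt{Q(X_i)}\Big)^2\le(1+\eps)s_1\sum_i\frac{Q(X_i)}{s_i}.
\]
Round the other values $s_i/s_1$ down to powers of $1+\eps$. We lose a factor $1+O(\eps)$ in total, and only constantly many speed vectors remain up to proportionality. Proportional vectors can use the same schedule. Hence we can enumerate the schedules of the $M$ bags for all scenarios. Given these, we pack each band separately.

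Scale the band to volume $1$ and let $c$ be its least cost. Let $A_B$ be the expected inverse speed of the machine of bag $B$, and let $B^*$ minimize $A_B$. Then $c\ge A_{B^*}/M$. Put $u=\eps^2/(dM^2R^2)$ and call jobs of size below $u$ small. For each ratio, greedily combine the small jobs into groups of volume below $2u$, all but one of which have volume at least $u$. Only constantly many groups and other jobs remain, and we try all their assignments to bags.

To see that one assignment is good, take an optimal packing, and let $x_{B,r}$ be the volume of the small jobs of ratio $r$ in $B$. Remove all small jobs. Whenever $x_{B,r}\ge uR/\eps$, refill $B$ greedily with groups of ratio $r$ up to volume $x_{B,r}$. The first sum in~\eqref{eq:Q} does not grow. The second sum adds at most $\sum_{B,r}Rux_{B,r}A_B\le\eps\sum_{B,r}x_{B,r}^2A_B\le\eps c$, where we sum over the refilled pairs. The remaining groups have volume at most $dMuR/\eps=\eps/(MR)$. In $B^*$, they cost at most $2\eps^2c$ on their own. The claim follows from~\eqref{eq:norm}.\qed

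\subsection{Proof of Lemma~\ref{lem:hardy}}

Fix a solution, a band $g$, and a scenario, and let $L_i$ be the load of the band on machine $i$. Let $f$ be the non-increasing function on $(0,\infty)$ that takes the value $L_i/s_i$ on an interval of length $s_i$ for each $i$, and is zero beyond $S(M)$. By~\eqref{eq:R}, $\int f^2=\sum_iL_i^2/s_i$ is at most the cost of the band in this scenario.

The $k$ largest jobs occupy machines of total speed at most $S(k)$. Hence $V_g(k)\le\int_0^xf$ for all $x\ge S(k)$. Likewise, $p(J_g)\le\int_0^xf$ for $x\ge S(M)$. Therefore
\[
\sum_{k<M}V_g(k)^2\Big(\frac1{S(k)}-\frac1{S(k+1)}\Big)+\frac{p(J_g)^2}{S(M)}
\le\int_0^\infty\Big(\frac1x\int_0^xf\Big)^2dx\le4\int_0^\infty f^2 .
\]
The last step is Hardy's inequality, valid for all non-negative square-integrable $f$~\cite[Theorem~327]{HLP}. By summation by parts, the expectation of the left-hand side is $\phi(J_g)$. Summing over the bands proves the lemma.\qed

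\subsection{Proof of Lemma~\ref{lem:discard}}

For $k\le h$, bag $k$ receives the jobs of $D$ of rank $k$ and is spread at level $k$. Each other job of $D$ goes into a uniformly random one of the bags $h+1,\dots,2h$, which are spread at level $h$.

Let $k_j$ be the rank of $j$. For distinct jobs $j,j'$ of a band, put $k_{jj'}=\max\{k_j,k_{j'}\}$. The expectation of $\sum_i\Pr[\text{both are on }i]/s_i$ is $F(k_{jj'})$ if $k_{jj'}\le h$. Otherwise it is at most $F(h)+\frac1h\cdot hF(h)=2F(h)$. A single job has expected inverse speed at most $k_jF(k_j)$, and $p_j^2k_jF(k_j)\le\phi_j$ by~\eqref{eq:price}. So the expected cost is at most
\begin{equation}\label{eq:reserve}
2R\sum_g\ \sum_{j\ne j'\in D\cap J_g}p_jp_{j'}F\big(\min\{k_{jj'},h\}\big)+2R\,\phi(D).
\end{equation}
We have $F(\min\{k,h\})\le(M/h)F(k)\le(2/\alpha)F(k)$. Charging each pair to its job of larger rank gives $\sum_g\sum_{j\ne j'\in D\cap J_g}p_jp_{j'}F(k_{jj'})\le\phi(D)$. Hence~\eqref{eq:reserve} is $O(R/\alpha)\phi(D)$.

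The cost is a sum of terms that involve at most two jobs each. We can therefore derandomize by conditional expectations, first the packing and then the schedule of each scenario.\qed

\subsection{Proof of Lemma~\ref{lem:spare}}

Take an optimal solution with $M$ bags, some possibly empty. Remove $6h$ bags chosen uniformly at random, and pack the set $D$ of their jobs as in the previous proof. This leaves $M-4h$ bags. We bound the expectation of~\eqref{eq:reserve}.

Each job is in $D$ with probability at most $6\alpha$, so the last term contributes $O(R\alpha)\Phi$. Two jobs from different bags are both in $D$ with probability at most $36\alpha^2$. These pairs contribute $O(R\alpha^2)(2/\alpha)\Phi$. Pairs from the same bag contribute at most $12R\alpha\sum_{g,B}p(B\cap J_g)^2F(1)\le12R\alpha\opt$, since no machine is faster than $s_1$.

As $R\alpha=\eps^2$, some outcome has $\cost(D)=O(\eps^2)\opt$. The claim follows from~\eqref{eq:norm}.\qed

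\subsection{Proof of Lemma~\ref{lem:template}}

Fix a band and scale it so that $\lambda_{g,I}=1$. Write $c=c_{g,I}$, and note that $\Lambda_{g,I}=F(b)$. The jobs of $J_{g,I}$ have volume at most $1$ and sizes at most $V_g(a)/a\le1/a$. By~\eqref{eq:price} and~\eqref{eq:gap}, each has price at most $2\Gamma p_jF(b)$. We may thus discard volume $O(\xi)$, where
\[
\xi=\frac\delta\Gamma,\qquad\eta=\frac\xi d,\qquad m=\Big\lceil2\log_2\frac1\eta\Big\rceil+1,\qquad\theta=\frac\xi{dm},\qquad\gamma=(\theta^2\xi)^2 .
\]

\paragraph{Classes.}
Let $k_0=a$ and $k^*=\lceil b/\xi\rceil$. As long as $k_\ell<k^*$, let $k_{\ell+1}$ be the largest integer $k\le k^*$ that satisfies
\begin{equation}\label{eq:block}
k\le2k_\ell\qquad\text{or}\qquad F(2k)\ge F(k_\ell)/(1+\gamma).
\end{equation}
This sequence does not depend on the band, and it at least doubles in every step but the last. If $k_{\ell+3}<k^*$, then $F(k_{\ell+3})\le F(2k_{\ell+1}+2)<F(k_\ell)/(1+\gamma)$. Moreover, $F(k^*)\ge(b/k^*)F(b)\ge\xi F(a)/(2\Gamma)$. So the length of the sequence is bounded in terms of $\eps$ and $\Gamma$.

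We discard the coarse jobs of size at most $1/k^*$, which have volume at most $b/k^*\le\xi$. \emph{Class} $(\ell,r)$ consists of the coarse jobs with ratio $r$ and size in $(1/k_{\ell+1},1/k_\ell]$. It has fewer than $k_{\ell+1}$ jobs. A class is \emph{heavy} if its volume exceeds $\theta$, and \emph{light} otherwise. At most $1/\theta$ classes are heavy.

\paragraph{Containers.}
We use two operations. To \emph{round} a job means to give it its own container, whose size is the next power of $1+\eps$. To \emph{glue} jobs of one ratio with volume $x$ and sizes at most $\eta u$ means to open $\lfloor x/u\rfloor$ containers of size $u$, fill them greedily, and discard the remaining jobs. If a job remains, every container holds at least $(1-\eta)u$. So the discarded volume is at most $\eta x+u$.

\emph{Fine jobs} have size at most $\Gamma/M$ by~\eqref{eq:price}. Let $u=\eta^2/M$. We round the fine jobs larger than $\eta u$. For each ratio, we glue the others, but open only $\lfloor\max\{0,x-\eta\}/u\rfloor$ containers. This discards volume $O(d\eta)=O(\xi)$.

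\emph{In a heavy class} $(\ell,r)$, let $u=\gamma/k_\ell$. We round the jobs larger than $\eta u$ and glue the others. Over all heavy classes, this discards volume at most $\eta+\gamma/\theta=O(\xi)$.

\emph{For the light classes} of a ratio $r$, lay out their jobs on a line by non-increasing size, each as an interval whose length is its size. Let the class with index $\ell$ occupy $(Z_{\ell-1},Z_\ell]$, where $Z_{-1}=0$; this interval is empty if the class is heavy. We discard the classes with $Z_{\ell-1}<m\theta$, which have volume at most $(m+1)\theta$. We glue every other class with $u_\ell=1/(\eta k_\ell)$.

For a point $z$ in such a class, we have $0<z-m\theta\le Z_{\ell-m}$. So the job $j$ that covers $z-m\theta$ satisfies
\begin{equation}\label{eq:shift}
p_j>1/k_{\ell-m+1}\ge2^{m-1}/k_\ell\ge u_\ell/\eta .
\end{equation}
As $p_j\le\theta$, we get $u_\ell\le\theta$ for each non-empty glued light class. The $u_\ell$ decrease geometrically, so they sum to at most $2\theta$ over these classes. Over all ratios, the light classes lose volume at most $\eta+d(m+3)\theta=O(\xi)$.

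The containers made from fine jobs are fine, and the others are coarse.

\paragraph{Properties (a)--(c).}
All containers belong to a list of $N_0$ kinds that does not depend on the band, where $N_0$ is bounded in terms of $\eps$ and $\Gamma$. Their volume is at most $2$. For each kind, of size $u$ say, we round the number of containers down to a multiple of $\lceil\xi/(N_0u)\rceil$. We discard the contents of the dropped containers, a volume of at most $\xi$ in total. The result is $\tau(g)$. There are at most $(2N_0/\xi+1)^{N_0}$ possible results, which proves (a).

Fine containers have size at least $\eta^3/M$, and neither operation creates more containers than it has jobs. This proves (b).

A container of a rounded job has size at most $2V_g(a)/a$. By~\eqref{eq:shift}, so does a container of a light class. All other containers have size at most $\gamma/a$ or $\eta^2/M$, and both values are at most $1/(\Gamma a)$. This proves (c).

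\paragraph{Property (d).}
Dropping containers only lowers the cost, so we place all of them. The container of a rounded job follows this job in the reference solution. We place the glued containers independently at random, and we bound $\sum u^2\,\E[1/\text{speed}]$ over each of the three groups.

\begin{itemize}
\item \emph{Fine containers.} Let $x_{B,r}$ be the volume of the fine jobs of ratio $r$ and size at most $\eta u$ in the reference bag $B$. The bags with $x_{B,r}<u/\eta$ hold at most volume $\eta$ of these jobs. Each container of ratio $r$ picks one of the other bags, with probability proportional to $x_{B,r}$. Then $B$ receives expected volume at most $x_{B,r}$. Since $u\le\eta x_{B,r}$, the sum is at most $\eta c$.

\item \emph{Light classes.} Each container picks a uniformly random point $z$ in the interval of its class. It follows the job $j$ that covers $z-m\theta$. The expected volume following $j$ is at most $p_j$. By~\eqref{eq:shift}, the sum is at most $\eta c$.

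\item \emph{Heavy classes.} For a class $(\ell,r)$, let $k=k_\ell$, and call a machine \emph{slow} if its speed is below $\sqrt\gamma\,S(k)/k$. Each container picks one of the jobs given to the gluing operation of its class, with probability proportional to size. It follows this job unless the job is on a slow machine, in which case it is spread at level $k$. Its expected inverse speed is at most $k/(\sqrt\gamma\,S(k))$, and its size is $\gamma/k$. Over all heavy classes, the sum is at most $\sqrt\gamma\,F(a)$.
\end{itemize}

Define the \emph{mean placement} by replacing each glued container by its expected volume on every machine, counted only in the first sum of~\eqref{eq:Q}. By independence, the expected cost exceeds the cost of the mean placement by at most
\[
2R\big(2\eta c+\sqrt\gamma\,F(a)\big)=O(\eps)\big(c+F(b)\big).
\]

Consider first the part of the mean placement that does not come from spreading. It uses the volume of each job of the reference solution at most once, up to the factor $1+\eps$ from rounding. So it costs at most $(1+\eps)^2c$.

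It remains to bound the spread volume. Fix a heavy class $(\ell,r)$ and let $k=k_\ell$. Let $X\le1$ be the volume of the class on slow machines in a scenario. The spread volume of this class costs at most $R\,\E[X^2/S(k)]$.

Put $\Delta=0$ if $k_{\ell+1}\le2k$, and $\Delta=S(2k_{\ell+1})/S(k)-1$ otherwise. Fewer than $k_{\ell+1}$ slow machines hold jobs of the class. We claim that their total speed is at most $(2\sqrt\gamma+\Delta)S(k)$. This is immediate if $k_{\ell+1}\le2k$. Otherwise, those among the $k$ fastest machines have total speed at most $\sqrt\gamma\,S(k)$, and the others at most $S(2k_{\ell+1})-S(k)$.

Let $c_s$ be the cost of $J_{g,I}$ in scenario $s$ of the reference solution. If $\Delta\le\sqrt\gamma$, the Cauchy--Schwarz inequality gives $X^2/S(k)\le3\sqrt\gamma\,c_s$. If $\Delta>\sqrt\gamma$, then
\[
\frac{X^2}{S(k)}\le\frac1{S(k)}\le\frac2{\sqrt\gamma}\Big(\frac1{S(k)}-\frac1{S(2k_{\ell+1})}\Big).
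\]
This case arises only if $k_{\ell+1}>2k$, and then $F(k)-F(2k_{\ell+1})\le\gamma F(k)$ by~\eqref{eq:block}. Altogether, $\E[X^2/S(k)]\le3\sqrt\gamma\,(c+F(a))$.

There are at most $1/\theta$ heavy classes. By the triangle inequality, all spread volume together costs at most
\[
3R\sqrt\gamma\,\theta^{-2}\big(c+F(a)\big)\le3R\xi\Gamma\big(c+F(b)\big)=O(\eps^2)\big(c+F(b)\big).
\]
Applying the triangle inequality once more, the mean placement costs at most $(1+O(\eps))c+O(\eps)F(b)$. Some outcome of the random choices is at least as good as the expectation, which proves (d).\qed

\section{Proofs for Section~\ref{sec:scheme}}\label{app:scheme}

\subsection{Proof of Lemma~\ref{lem:second}}

\paragraph{Duplicating bags.}
Suppose that we have a schedule of cost $z$, and that the number of bags of each kind grows by a factor of at most $1+\eps$. Put each new bag, independently, on the machine of a uniformly random old bag of its kind. Each old bag attracts at most $\eps$ copies in expectation.

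In~\eqref{eq:Q}, the terms between an old and a new bag thus add at most $2\eps z$ in expectation. The terms between two new bags add at most $\eps^2z$, and those within new bags at most $\eps z$. By conditional expectations, we efficiently find a schedule of cost $(1+O(\eps))z$.

\paragraph{Dynamic program.}
Arrange the machines as the leaves of a balanced binary tree. Let $\eps'=\eps/(2\lceil\log_2M\rceil+2)$, and let $\mathcal G$ consist of $0$ and the numbers $\lceil(1+\eps')^t\rceil\le M$ for integers $t\ge0$. For each node and each vector $\nu$ of multiplicities from $\mathcal G$, we store a schedule of these bags on the machines below the node. At a leaf, there is only one. At an inner node, we take the cheapest combination of entries $\nu_1,\nu_2$ of the children with $\nu_1+\nu_2\ge\nu$, if there is one, and delete the surplus bags.

Let $\nu^*$ count the bags that an optimal schedule puts below a node of height $t$. By induction, the node has an entry $\nu$ with $\nu^*/(1+\eps')^{t+1}\le\nu\le\nu^*$ that costs no more than the optimal schedule does on these machines. At the root, we thus find a schedule of cost at most $z_s$ that contains at least a $1/(1+\eps)$ fraction of each kind. Duplicating completes it to a schedule of cost $z=(1+O(\eps))z_s$.

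We have $|\mathcal G|=O(\eps^{-1}\log^2n)$, and any constant power of $\log n$ is at most $f(\eps)n$. So the dynamic program is efficient.

\paragraph{Bounding the loads.}
Let $i'$ denote a machine among the $k$ fastest that currently minimizes $(L_{i'}+x)/s_{i'}$. While some bag that has not been moved yet can be moved to $i'$ at a strict decrease in cost, move it.

The cost is always at most $z$, so $\sum_iL_i^2/s_i\le Nz$ by~\eqref{eq:R}. By Cauchy--Schwarz, the $k$ fastest machines carry volume at most $\sqrt{NzS(k)}$. Hence, at all times,
\[
\frac{L_{i'}+x}{s_{i'}}\le t_0:=\frac{\sqrt{NzS(k)}+kx}{S(k)} .
\]
At the end, $L_i/s_i\le t_0$ holds for $i=i'$ and for every machine that has received a bag.

Consider any other machine $i$. None of its bags has been moved. By~\eqref{eq:R}, adding such a bag $B$ to $i'$ costs at most $2R\,p(B)t_0$, so removing $B$ from $i$ saves at most this amount. On the other hand, the savings of the bags on $i$ sum to at least the cost of $i$, because each term of~\eqref{eq:Q} is saved at least once. Thus $L_i^2/(Ns_i)\le2RL_it_0$, which gives $L_i/s_i\le2RNt_0$.\qed

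\subsection{Proof of Lemma~\ref{lem:within}}\label{app:within}

By Lemma~\ref{lem:template}(d), Lemma~\ref{lem:hardy}, and~\eqref{eq:sums}, we have $\sum_{g,I}\bar c_{g,I}\le(1+O(\eps))\opt$. It suffices to compare with this sum.

\paragraph{Upper windows.}
The scaled template of band $g$ can be scheduled at cost $\bar c_{g,I}$. Lemma~\ref{lem:second} therefore gives $\cost(J'_{g,I})\le(1+O(\eps))\bar c_{g,I}$.

A window uses at most $Nb$ bags, where $N$ depends only on $\eps$. Since $kF(k)$ is non-decreasing, \eqref{eq:gap} implies $a\ge Kb^-$. So the values $b$ of the upper windows sum to at most $2M/W'$. For $W'\ge4N/\alpha$, these windows use at most $h$ bags in total.

\paragraph{Last window.}
Here $N$ depends only on $\eps$ and $W$. We construct a good guess. For each template $\tau$, choose a band $g$ with $\tau(g)=\tau$ that minimizes $\bar c_{g,I}/\lambda_g^2$. Place the containers of $\tau$ as Lemma~\ref{lem:template}(d) does for this band. The costs of different bands add up, so this solves the merged instance at cost at most $\beta\sum_g\bar c_{g,I}$.

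This solution uses the $M-4h$ reference bags and at most $NM/W'$ bags for coarse containers. The latter number is at most $h/3$ for $W'\ge6N/\alpha$. Split the bags into parts of at most $H$ containers, and schedule the parts of a bag together. As there are at most $N^2M$ fine containers, this adds at most $N^2M/H\le h/3$ bags. Finally, round all multiplicities up to enumerated values. This adds at most $\alpha M/6\le h/3$ bags. By duplicating, it increases the cost by a factor $1+O(\eps)$.

The resulting guess has at most $M-3h$ bags. So the selected guess costs at most $(1+O(\eps))\sum_g\bar c_{g,I}$. By the choice of the $\lambda_\tau$, its cost is at least $\sum_g\cost(J'_{g,I})$.

Including the reserve, we use at most $h+(M-3h)+2h=M$ bags. The number of guesses is a constant power of $O(\alpha^{-1}\log n)$, so the algorithm is efficient.\qed

\subsection{Proof of Lemma~\ref{lem:between}}\label{app:between}

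Let $t_{g,I}=\E\max_iL_i/s_i$, where $L_i$ is the load of $J'_{g,I}$ on machine $i$. The jobs of band $g$ in the windows before $I$ have volume at most $V_g(b^-)$. By~\eqref{eq:R}, adding $J'_{g,I}$ to them increases the cost by at most $\cost(J'_{g,I})+2R\,V_g(b^-)\,t_{g,I}$. We show that the second terms sum to $O(\eps)\opt$.

In the setting of Lemma~\ref{lem:second}, with $k=a$, taking expectations and using Cauchy--Schwarz gives
\begin{equation}\label{eq:load}
\E\max_i\frac{L_i}{s_i}\le O(RN)\Big(\sqrt{N\,\E[z_s]\,F(a)}+axF(a)\Big).
\end{equation}

\paragraph{Upper windows.}
Let $I$ be an upper window with predecessor $I^-$. We apply~\eqref{eq:load} to the scaled template, which is a single band. Here $\E[z_s]\le\bar c_{g,I}$, and Lemma~\ref{lem:template}(c) bounds $x$. Since $F(a)/\Gamma^2\le F(b)$, we obtain
\[
t_{g,I}\le O(R)\sqrt{F(a)\,U_{g,I}},\qquad\text{where }U_{g,I}=\bar c_{g,I}+V_g(a)^2F(a)+\Lambda_{g,I}.
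\]
By~\eqref{eq:gap}, $V_g(b^-)^2F(a)\le\Lambda_{g,I^-}/K$. Therefore
\[
2R\,V_g(b^-)\,t_{g,I}\le O\big(R^2/\sqrt K\big)\sqrt{\Lambda_{g,I^-}U_{g,I}}\le O(\eps)\big(\Lambda_{g,I^-}+U_{g,I}\big).
\]
By~\eqref{eq:sums}, these terms sum to $O(\eps)\opt$.

\paragraph{Last window.}
We apply~\eqref{eq:load} to the selected guess. By the previous proof, $\E[z_s]=O(\opt)$. We also have $F(a)\le WF(M)$ and $\sum_\tau\lambda_\tau^2\le\beta\Phi/F(M)$. By Lemma~\ref{lem:template}(c), every bag has volume at most $3H\max_\tau\lambda_\tau/a$. Hence~\eqref{eq:load} is at most $C\sqrt{F(M)\opt}$ for some $C$ that depends only on $\eps$ and $W$. It follows that
\[
t_{g,I}\le\frac{\lambda_g}{\lambda_{\tau(g)}}\,C\sqrt{F(M)\opt}.
\]
Now $\sum_g\lambda_g^2/\lambda_{\tau(g)}^2\le N$. Since $b^-$ lies in an upper window, $F(b^-)>W'F(M)$, and so $\sum_gV_g(b^-)^2\le\Phi/(W'F(M))$. By Cauchy--Schwarz,
\[
\sum_g2R\,V_g(b^-)\,t_{g,I}\le2RC\sqrt{N\Phi\opt/W'}\le\eps\opt,
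\]
provided that $W'\ge16R^2C^2N/\eps^2$. This requirement involves only $\eps$ and $W$, as do those in Appendix~\ref{app:within}. So the sequence $(W_t)$ can be chosen in advance.\qed

\section{Proof of Proposition~\ref{prop:hard}}

We reduce from Max Cut, which is APX-hard~\cite{PY}. Given a graph with edges $e_1,\dots,e_m$, let $q=4m+2$ and create one bag per vertex. For each edge $e_t$, put a job of size $q^{-t}$ and weight $q^t$ into the bag of each endpoint. Schedules on two unit-speed machines correspond to cuts.

Every job contributes $w_jp_j=1$ to the objective. The two jobs of an edge contribute another $1$ if the edge is not cut. A job of $e_t$ and a job of $e_{t'}$ with $t<t'$ contribute at most $q^{t-t'}$, and all such pairs together contribute at most $4m/(q-1)<1$. A cut of size $\kappa$ thus has objective value in $[3m-\kappa,\,3m-\kappa+1)$. The maximum cut has size $\kappa^*\ge m/2$. Hence a $(1+\eps)$-approximate schedule yields a cut of size at least $(1-5\eps)\kappa^*-2$. Since graphs with few edges can be solved exactly, a PTAS for scheduling given bags would give a PTAS for Max Cut.\qed

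\end{document}
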